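\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\des}{\mathsf{des}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Bricks over preprojective algebras of all Dynkin types}
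\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elements $w$ of a Coxeter group of type $\bbA$, $\bbD$ or $\bbE$ parametrize the semibricks $S(w)$ over the corresponding preprojective algebra. Asai wrote these modules down as quiver representations in types $\bbA$ and $\bbD$. We give a description in all types, including $\bbE_6$, $\bbE_7$ and $\bbE_8$, over any field. First, we attach to each brick that is not a string on a fixed type $\bbA$ subdiagram a nilpotent matrix of size at most nine, and we determine these matrices. Next, we express all arrows of the brick in terms of this matrix by one closed formula. The semibrick $S(w)$ is then obtained directly from the descents of $w$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $\Pi$ be the preprojective algebra of a simply laced Dynkin diagram $\Delta$ over a field $K$, and let $W$ be the Coxeter group of $\Delta$. By Mizuno \cite{Mizuno}, the right weak order on $W$ is the lattice of torsion-free classes of $\Pi$-modules. The class corresponding to $w$ is generated by a unique semibrick $S(w)$, and the modules $S(w)$ with $w$ join-irreducible are exactly the bricks \cite{IRRT,Asai}.

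Asai \cite[Theorems 3.1, 3.7, 4.6 and 4.10]{Asai} described $S(w)$ as a quiver representation for $\Delta=\bbA_n,\bbD_n$. His proof starts from the diagrams of indecomposable $\tau^{-1}$-rigid modules in \cite{IRRT}, which are given only in these two types. For $\bbE_6$, $\bbE_7$ and $\bbE_8$ he records the numbers of bricks, namely $1272$, $17635$ and $881752$.

The type $\bbA$ description has also been developed in terms of arcs \cite{BCZ,MizunoArc}. In general type, Thomas \cite{Thomas} identified the stability domains of bricks with Reading's shards. Dana--Speyer--Thomas \cite{DST} extended the theory beyond Dynkin type and showed that every real brick arises from a simple module by a sequence of reflection functors; see also \cite{BDL}. This gives an algorithm in which each step takes a kernel or cokernel of the output of the preceding steps. For the highest root of $\bbE_8$ it has at least $28$ steps. To our knowledge, no formula for the resulting representations has been given in type $\bbE$.

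This paper gives such a formula, in a form common to all types. We present $\Delta$ as a path $1,2,\ldots,n-1$ with one more vertex $*$ joined to $c:=n-p$, where $p=1,2,3$ for $\bbA_n,\bbD_n,\bbE_n$ respectively. The \emph{degree} $d$ of a root is its coefficient at $*$. A descent $l$ of $w\in W$ gives the positive root $\beta=-w\alpha_l$ and a list of numbers $\theta_1,\ldots,\theta_n$, which are read off from the matrix of $w^{-1}$ (Section \ref{Sec_pre}). We write $a\prec b$ for $\theta_a<\theta_b$.

\begin{Thm}[Theorem \ref{Thm_brick}]
Let $l$ be a descent of $w$. The brick labelling the cover $ws_l<w$ is the following module $M(w,l)$. If $d=0$, it is a string module. Otherwise it is obtained in two steps.
\begin{itemize}
\item[(a)] Write down the \emph{core}, a nilpotent operator $x$ on a space $E_1\oplus\cdots\oplus E_n$ of dimension $pd$. It is a Jordan block if $d=1$, it is one of six listed operators if $d=2$, and it results from three uses of a table with four rows if $d=3$.
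\item[(b)] On $V_r=E_1\oplus\cdots\oplus E_r$, let $x_r$ have the blocks
\[
\pi_b\,x\,\pi_{\preceq s_k}\,x\cdots x\,\pi_{\preceq s_1}\,x\,\pi_a\qquad(a\prec b),
\]
where $s_1\prec\cdots\prec s_k$ are the indices $s>r$ with $a\prec s\prec b$, and the $\pi$'s are coordinate projections. For $r\le c$, the space at the vertex $r$ is $V_r$, and the two arrows between $r-1$ and $r$ are
\[
\pi_{\prec r}+\pi_{\succ r}x_r\colon V_r\to V_{r-1},\qquad
\pi_{\succ r}+\pi_{\preceq r}x_r\colon V_{r-1}\to V_r.
\]
The remaining spaces and arrows, at no more than three vertices, are given in terms of the same maps by \eqref{eq_spaces} and \eqref{eq_arrows}.
\end{itemize}
\end{Thm}

The pair $(\beta,\theta)$ is defined for any element and any of its descents. Hence we need not compute canonical join representations in order to describe semibricks.

\begin{Thm}[Theorem \ref{Thm_sbrick}]
For every $w\in W$, we have $S(w)\cong\bigoplus_{l\in\des(w)}M(w,l)$.
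\end{Thm}

Only $d\le1$ occurs in types $\bbA$ and $\bbD$. The six cores of degree $2$ complete the description for $\bbE_6$ and $\bbE_7$, and degree $3$ occurs for eight roots of $\bbE_8$. Appendix \ref{App} writes out a brick of dimension $29$.

In two places our description is less explicit than a list of basis vectors. At the vertices $r>c$, the space is the image of a given idempotent matrix, from whose columns a basis has to be selected. For $d=3$, the core comes with a flag given by explicit generators and equations, and one has to choose a splitting of it. Any choices give the same brick.

We prove the theorem by checking semistability directly, without reflection functors or a computer. Several ingredients have classical sources. Chains of factorizations of a nilpotent matrix go back to Kraft--Procesi \cite{KP}. The passage from such a chain to a quiver with a branch adapts a special case of the constructions of Maffei \cite{Maffei} and Mirkovi\'c--Vybornov \cite{MV}. Our coordinates on roots are those of del Pezzo surfaces \cite{Manin}, and the table for $d=3$ imitates quadratic Cremona transformations. For related dimension vectors, Gleizer \cite{Gleizer} gave explicit solutions of the deformed equations with generic parameters. What we add is the formula (b) for an arbitrary order of the $\theta_r$, and the determination of the cores.

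\subsection{Notation}
All spaces and modules are finite-dimensional over $K$. Modules are left modules, and maps are composed from right to left. We put $[1,n]=\{1,\ldots,n\}$. Angle brackets denote linear spans.

\section{General observations on weighted spaces}\label{Sec_general}

Fix distinct real numbers $\theta_a$ indexed by a finite set, and write $a\prec b$ for $\theta_a<\theta_b$. A \emph{weighted space} is a vector space $V=\bigoplus_aE_a$, where $E_a$ has weight $\theta_a$. We write $\pi_a$, $\pi_{\prec a}$, $\pi_{\preceq a}$, $\pi_{\succ a}$ for the projections to the indicated summands. The sums of the summands of weight $\ge t$ and $>t$ are denoted by $V_{\ge t}$ and $V_{>t}$. An endomorphism $x$ is \emph{raising} if $xE_a\subset V_{>\theta_a}$ for all $a$. For a subspace $N$, put
\[
m_a(N):=\dim(N\cap V_{\ge\theta_a})-\dim(N\cap V_{>\theta_a}),\qquad
\wt N:=\sum_a\theta_am_a(N).
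\]
The \emph{leading index} of a nonzero vector is the $\prec$-least index at which it has a nonzero component. If all $E_a$ have dimension at most one, then $\wt N$ is the sum of the weights of the $\dim N$ leading indices occurring in $N$. In general, for any real $\tau$,
\begin{equation}\label{eq_int}
\wt N-\tau\dim N=\int_\tau^\infty\dim(N\cap V_{>t})\,dt-\int_{-\infty}^\tau\dim\bigl(N/(N\cap V_{>t})\bigr)\,dt.
\end{equation}

Now let the index set be $[1,n]$, and let $x$ be raising. For $0\le r\le n$, put $V_r:=E_1\oplus\cdots\oplus E_r$. Define a raising endomorphism $x_r$ of $V_r$ by
\begin{equation}\label{eq_xr}
\pi_bx_r\pi_a:=\pi_b\,x\,\pi_{\preceq s_k}\,x\cdots x\,\pi_{\preceq s_1}\,x\,\pi_a\qquad(a,b\le r,\ a\prec b).
\end{equation}
Here $s_1\prec\cdots\prec s_k$ are all the indices $s>r$ with $a\prec s\prec b$. The right-hand side has $k+1$ factors $x$ and is computed in $V$. In particular $x_n=x$. For $r\in[1,n]$, define
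\begin{equation}\label{eq_psiphi}
\psi_r:=\pi_{\prec r}+\pi_{\succ r}x_r\colon V_r\to V_{r-1},\qquad
\phi_r:=\pi_{\succ r}+\pi_{\preceq r}x_r\colon V_{r-1}\to V_r.
\end{equation}

\begin{Lem}\label{Lem_factor}
We have $\phi_r\psi_r=x_r$ and $\psi_r\phi_r=x_{r-1}$.
\end{Lem}

\begin{proof}
Since $x_r$ is raising, $\pi_{\preceq r}x_r=\pi_{\preceq r}x_r\pi_{\prec r}$. This gives the first equality. We also have
\[
\psi_r\phi_r=\pi_{\prec r}x_r+\pi_{\succ r}x_r\pi_{\succ r}+\pi_{\succ r}x_r\pi_{\preceq r}x_r.
\]
Unless $a\prec r\prec b$, its block from $E_a$ to $E_b$ is that of $x_r$, which is also that of $x_{r-1}$. If $a\prec r\prec b$, the block is
\begin{equation}\label{eq_block}
\sum_{t\le r,\ a\prec t\preceq r}(\pi_bx_r\pi_t)(\pi_tx_r\pi_a).
\end{equation}
Let $s_1\prec\cdots\prec s_k$ be the indices $s\ge r$ with $a\prec s\prec b$. Say $s_q=r$, and put $s_0:=a$. The block of $x_{r-1}$ is the sum of the products of blocks of $x$ along all sequences
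\[
a=t_0\prec t_1\prec\cdots\prec t_{k+1}=b\qquad\text{with } t_i\preceq s_i\ (1\le i\le k).
\]
For such a sequence, let $j\in[1,q]$ be the largest number with $t_j\succ s_{j-1}$. Then $t_i\preceq s_{i-1}$ for $j<i\le q$. Hence $t:=t_j$ either lies strictly between $s_{j-1}$ and $s_j$ or equals $r$, so it occurs in \eqref{eq_block}. The indices greater than $r$ between $a$ and $t$ are $s_1,\ldots,s_{j-1}$. Those between $t$ and $b$ are $s_j,\ldots,s_k$ with $s_q$ omitted. Thus cutting at $t_j$ gives one sequence for each factor of \eqref{eq_block}. Conversely, concatenating two such sequences gives a sequence as above, whose cutting point is $t$. This bijection proves the second equality.
\end{proof}

\begin{Lem}\label{Lem_weight}
Let $N_r\subset V_r$ be subspaces with $\psi_rN_r\subset N_{r-1}$ and $\phi_rN_{r-1}\subset N_r$ for all $r$. Then
\[
\sum_{r=1}^n\theta_r(\dim N_r-\dim N_{r-1})\le\wt N_n.
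\]
\end{Lem}

\begin{proof}
For $t>\theta_r$, the map $\phi_r$ is the identity on $(V_{r-1})_{>t}=(V_r)_{>t}$. So the first integrand in \eqref{eq_int} is at most as large for $N_{r-1}$ as for $N_r$. For $t<\theta_r$, the map $\psi_r$ does not change components of weight $\le t$. So the second integrand is at least as large for $N_{r-1}$ as for $N_r$. Taking $\tau=\theta_r$, we get
\[
\theta_r(\dim N_r-\dim N_{r-1})\le\wt N_r-\wt N_{r-1}.
\]
Now sum over $r$.
\end{proof}

\section{Preliminaries for preprojective algebras}\label{Sec_pre}

\subsection{Roots}
Let $\Delta$, $p$ and $c=n-p$ be as in the introduction. We leave aside the trivial case $\bbA_1$. A $\Pi$-module consists of spaces $M_*,M_1,\ldots,M_{n-1}$ and maps
\[
\mu_r\colon M_{r-1}\to M_r,\quad \nu_r\colon M_r\to M_{r-1},\quad
\mu_*\colon M_*\to M_c,\quad \nu_*\colon M_c\to M_*,
\]
where $M_0=M_n=0$, subject to
\begin{equation}\label{eq_rel}
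\mu_r\nu_r-\nu_{r+1}\mu_{r+1}=\delta_{r,c}\,\mu_*\nu_*\quad(1\le r<n),\qquad \nu_*\mu_*=0.
\end{equation}
Since $\Delta$ is a tree, other sign conventions give the same algebra.

We embed the root lattice in $\mathbb Z^n$ by
\[
\alpha_r\mapsto\varepsilon_r-\varepsilon_{r+1},\qquad \alpha_*\mapsto\varepsilon_{c+1}+\cdots+\varepsilon_n.
\]
If $\gamma$ has coordinates $(m_1,\ldots,m_n)$ and degree $d$, then
\begin{equation}\label{eq_form}
\sum_rm_r=pd,\qquad(\gamma,\gamma)=\sum_rm_r^2-(p-2)d^2,
\end{equation}
as one checks on the simple roots. The reflections $s_1,\ldots,s_{n-1}$ generate all permutations of the coordinates. So $\varepsilon_a-\varepsilon_b$ $(a\ne b)$ and all sums of $p$ distinct $\varepsilon_a$ are roots.

\begin{Lem}\label{Lem_roots}
A positive root is of one of the following kinds.
\begin{itemize}
\item $d=0$, and the root is $\varepsilon_a-\varepsilon_b$ with $a<b$.
\item $d=1$, and the root is a sum of $p$ distinct $\varepsilon_a$.
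\item $d=2$, $p=3$, and the root is a sum of six distinct $\varepsilon_a$.
\item $d=3$, $\Delta=\bbE_8$, and the coordinates are a permutation of $(2,1,1,1,1,1,1,1)$.
\end{itemize}
\end{Lem}

\begin{proof}
The case $d=0$ is clear. By \eqref{eq_form}, we have $\sum m_r(m_r-1)=(d-1)((p-2)d-2)$, and every term on the left is nonnegative. This settles $p\le2$, and also $p=3$ with $d\le2$. If $d=3$, one coordinate is $2$ or $-1$ and the others are $0$ or $1$. Their sum is $9$ and $n\le8$, which leaves only the stated case. Finally, the Cauchy--Schwarz inequality gives $9d^2\le8(d^2+2)$. So $d\le4$, and $d=4$ would force $m_r=3/2$.
\end{proof}

Let $\des(w)$ be the set of vertices $l$ with $ws_l<w$, and let $\inv(w)$ be the set of positive roots $\gamma$ with $w^{-1}\gamma<0$. For $l\in\des(w)$, put $\beta:=-w\alpha_l$, and take a real linear form $\theta$ with
\begin{equation}\label{eq_theta}
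\theta(w\alpha_l)=0,\qquad\theta(w\alpha_i)>0\quad(i\ne l).
\end{equation}
For instance, $\theta(\gamma)$ can be the sum of the coefficients of the $\alpha_i$, $i\ne l$, in $w^{-1}\gamma$. Put $\theta_r:=\theta(\varepsilon_r)$. These numbers are determined by
\[
\theta_r-\theta_{r+1}=\theta(\alpha_r),\qquad\theta_{c+1}+\cdots+\theta_n=\theta(\alpha_*).
\]
The form $\theta$ is negative on $\inv(ws_l)=\inv(w)\setminus\{\beta\}$, and positive on the positive roots outside $\inv(w)$. In particular, it vanishes on no root except $\pm\beta$. Conversely, every form with this last property satisfies \eqref{eq_theta} for a unique pair $(w,l)$, since it lies in the relative interior of a wall of a Weyl chamber.

\subsection{Layers and stability}
For a reduced expression $w=s_{i_1}\cdots s_{i_k}$, put $I(w):=I_{i_1}\cdots I_{i_k}$, where $I_i=\Pi(1-e_i)\Pi$. We use the following facts.
\begin{itemize}
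\item[(F1)] The categories $\calT(w):=\Fac I(w)$ and $\calF(w):=\Sub(\Pi/I(w))$ form a torsion pair, and $w\mapsto\calF(w)$ is an isomorphism from $W$ to the lattice of torsion-free classes \cite{Mizuno}; see \cite[Section 2.2]{Asai}.
\item[(F2)] For $l\in\des(w)$, the \emph{layer} $L(w,l):=I(ws_l)/I(w)$ is a brick with dimension vector $-w\alpha_l$. Every brick is a layer. See \cite[Theorem 1.2]{IRRT} and \cite[Theorem 2.7]{AIRT}.
\item[(F3)] The category $\calT(ws_l)\cap\calF(w)$ contains a unique brick, and consists of the modules filtered by it \cite[Theorem 3.3]{DIRRT}. It contains $L(w,l)$, so it equals $\Filt L(w,l)$.
\end{itemize}

We write $\theta(M)$ for the value of $\theta$ on the dimension vector of $M$. The module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\le0$ for every submodule $M'$. The next statement is known in essence from \cite{Thomas}. We include a proof to fix the signs.

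\begin{Prop}\label{Prop_stable}
Let $\beta,\theta$ be attached to $(w,l)$ as above. A $\theta$-semistable module $M$ with dimension vector $\beta$ is isomorphic to $L(w,l)$.
\end{Prop}

\begin{proof}
Choose a maximal chain in $W$ through $u\in W$. The torsion submodules along this chain filter any module, and (F3) applies to the factors. By (F2), the dimension vector of a module in $\calF(u)$ is therefore a sum of roots in $\inv(u)$. That of a module in $\calT(u)$ is a sum of positive roots outside $\inv(u)$.

Thus $\theta$ is positive on the nonzero modules in $\calT(w)$, and negative on those in $\calF(ws_l)$. So $M$ has no nonzero submodule in $\calT(w)$ and no nonzero quotient in $\calF(ws_l)$. Hence $M\in\calF(w)\cap\calT(ws_l)=\Filt L(w,l)$, and we compare dimension vectors.
\end{proof}

\section{Description of bricks}\label{Sec_brick}

Fix $w\in W$ and $l\in\des(w)$, with $\beta=(m_1,\ldots,m_n)$ of degree $d$ and $\theta$ as in \eqref{eq_theta}.

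\subsection{The result}
We begin with the construction and an example. The proofs occupy the later subsections.

Suppose that $d=0$, so $\beta=\varepsilon_a-\varepsilon_b$. Let $M(w,l)$ have $M_r=K$ for $a\le r<b$, and zero spaces elsewhere. For $a<r<b$, put $(\mu_r,\nu_r)=(0,1)$ if $\theta_r>\theta_a$, and $(\mu_r,\nu_r)=(1,0)$ if $\theta_r<\theta_a$. This is Asai's rule in type $\bbA$.

From now on let $d\ge1$. The $\theta_r$ are then distinct, so Section \ref{Sec_general} applies.

\begin{Def}\label{Def_core}
A \emph{core} is a weighted space $V=E_1\oplus\cdots\oplus E_n$ with $\dim E_r=m_r$, together with a raising endomorphism $x$ and a $d$-dimensional subspace $Z$, such that the following hold.
\begin{itemize}
\item[(i)] $V=Z\oplus xZ\oplus\cdots\oplus x^{p-1}Z$, and $x^pZ\subset\bigoplus_{j<p-1}x^jZ$.
\item[(ii)] If $Y\subset Z$ is a subspace such that $N=\bigoplus_{j<p}x^jY$ is $x$-invariant, then $\wt N\le0$.
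\end{itemize}
\end{Def}

We use the following cores.

\smallskip\noindent\textbf{Degree 1.}
Let $V$ have the basis $z,xz,\ldots,x^{p-1}z$, with $x^pz=0$ and $Z=Kz$. If $a_1\prec\cdots\prec a_p$ are the indices with $m_a=1$, put $E_{a_i}:=Kx^{i-1}z$.

\smallskip\noindent\textbf{Degree 2.}
Let $a_1\prec\cdots\prec a_6$ be the indices with $m_a=1$, and put $[ijk]:=\theta_{a_i}+\theta_{a_j}+\theta_{a_k}$. Let $Z=\ang{u,u'}$ and $V=Z\oplus xZ\oplus x^2Z$, with $x^3u'=0$. Take the first row below whose condition holds, and put $E_{a_i}:=Kg_i$.
\[
\begin{array}{c|l|c|l}
 &\text{condition}&x^3u&g_1,\ldots,g_6\\\hline
\mathrm{I}&[156]<0&xu'&u',\ u,\ xu,\ x^2u,\ xu',\ x^2u'\\
\mathrm{II}&[345]<0&xu'&u,\ xu,\ u',\ xu',\ x^2u',\ x^2u-u'\\
\mathrm{III}&[236]<0&0&u,\ xu,\ x^2u,\ u'-xu,\ xu'-x^2u,\ x^2u'\\
\mathrm{IV}&[146],[234]<0&0&u,\ u',\ xu',\ xu,\ xu-x^2u',\ x^2u\\
\mathrm{V}&[126],[245]<0&0&u,\ xu,\ xu-u',\ xu',\ x^2u',\ x^2u\\
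\mathrm{VI}&[136],[145],[235]<0&0&u,\ u',\ xu',\ xu,\ x^2u,\ x^2u+x^2u'
\end{array}
\]

\smallskip\noindent\textbf{Degree 3.}
Let $o$ be the index with $m_o=2$. Number the other indices $a_0,\ldots,a_6$ so that
\[
y_i:=\theta_{a_i}+\theta_o/2\qquad\text{satisfy}\qquad|y_0|<|y_1|<\cdots<|y_6|.
\]
This is possible because $y_i\pm y_k$ $(i\ne k)$ are values of $\theta$ on roots of degree $0$ or $1$.

For $j=0,1,2,3$ we define a space $Z=\ang{z_1,\ldots,z_j}$, an endomorphism $T$ of $Z$, a vector $v\in Z$, a linear form $\lambda$ on $Z$, and a basis $b_0,\ldots,b_{2j}$ of
\[
U:=Z\oplus\bar Z\oplus Kf.
\]
Here $\bar Z=\{\bar u\mid u\in Z\}$ is a second copy of $Z$. For $j=0$, put $b_0:=f$. For $j\ge1$, mark the data of step $j-1$ by primes, and write $z:=z_j$. Let $z^*$ be the coefficient of $z$, and extend $T'$ and $\lambda'$ by zero on $z$. The signs of $(y_{2j-1},y_{2j})$ select a row of the table
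\begin{equation}\label{eq_table}
\begin{array}{c|ccc|c|cc}
\text{signs}&T&v&\lambda&Jf'&b_{2j-1}&b_{2j}\\\hline
(+,+)&T'+z\lambda'&Tv'&z^*&z&\bar z-v'&f-\overline{v'}\\
(+,-)&T'+z\lambda'&v'&\lambda'&f+z&\bar z&f\\
(-,+)&T'+v'z^*&v'&\lambda'&\bar z&z&f-\bar z\\
(-,-)&T'+v'z^*&z&\lambda'T&\bar z&z&f
\end{array}
\end{equation}
Here $z\lambda'$ is the map $u\mapsto\lambda'(u)z$, and similarly for $v'z^*$. The linear map $J\colon U'\to U$ is the identity on $Z'\oplus\bar Z'$ in the first three rows. In the last row,
\[
Ju:=u+\lambda'(u)f,\qquad J\bar u:=\bar u+\lambda'(u)z\qquad(u\in Z').
\]
In all rows, $b_i:=Jb_i'$ for $i\le2j-2$.

Take the data for $j=3$, and give $b_i$ the weight $\theta_{a_i}$. Put $V:=Z\oplus xZ\oplus x^2Z$ with
\[
x^3u:=xTu+\lambda(u)v\qquad(u\in Z).
\]
Define $\psi\colon V\to U$ and $\phi\colon U\to V$ by
\begin{align*}
\psi(u_0+xu_1+x^2u_2)&:=u_0+\bar u_1+Tu_2+\lambda(u_2)f,\\
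\phi(u_0+\bar u_1+kf)&:=kv+xu_0+x^2u_1\qquad(k\in K).
\end{align*}
The subspaces
\begin{equation}\label{eq_flag}
F_a:=\psi^{-1}(U_{\ge\theta_a})\quad(a\preceq o),\qquad F_a:=\phi(U_{\ge\theta_a})\quad(a\succ o)
\end{equation}
form a flag in $V$. Choose any splitting of it, so that $F_a=\bigoplus_{b\succeq a}E_b$.

\smallskip\noindent\textbf{The module.}
Given a core, let $\iota\colon Z\to V$ be the inclusion, and let $\rho\colon V\to Z$ take the coefficient of $x^{p-1}$. With the maps \eqref{eq_xr} and \eqref{eq_psiphi}, put
\[
\iota_r:=\psi_{r+1}\cdots\psi_n\iota\colon Z\to V_r,\qquad
\rho_r:=\rho\phi_n\cdots\phi_{r+1}\colon V_r\to Z.
\]
Define $M(w,l)$ by the spaces
\begin{equation}\label{eq_spaces}
M_*:=Z,\qquad M_r:=V_r\quad(r\le c),\qquad M_r:=\bigcap_{0\le j<r-c}\Ker(\rho_rx_r^j)\quad(r>c)
\end{equation}
and the maps
\begin{equation}\label{eq_arrows}
\mu_*:=\iota_c,\quad\nu_*:=\rho_c,\quad\nu_r:=\psi_r,\quad
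\mu_r:=\begin{cases}\phi_r&(r\le c)\\ \phi_r-\iota_r\rho_{r-1}x_{r-1}^{\,r-1-c}&(r>c).\end{cases}
\end{equation}
Among the vertices, $r>c$ occurs only for $r=c+1$ in types $\bbD,\bbE$ and for $r=c+2$ in type $\bbE$. By \eqref{eq_moment} below, $M_r$ is in these two cases the image of the idempotent $1-\iota_r\rho_r$ or $1-\iota_r\rho_rx_r-x_r\iota_r\rho_r$, respectively.

\begin{Thm}\label{Thm_brick}
The data above are well defined, and $M(w,l)$ is a $\Pi$-module isomorphic to $L(w,l)$. In particular, the modules $M(w,l)$ are bricks, and every brick is of this form.
\end{Thm}

\begin{Ex}
Let $\Delta=\bbE_6$, let $\beta=(1,1,1,1,1,1)$ be the highest root, and let $(\theta_r)=(-3,1,5,-5,3,-1)$. Row VI applies, and $E_1,\ldots,E_6$ are spanned by $g_2,g_4,g_6,g_1,g_5,g_3$. The operator $x$ acts by $g_1\mapsto g_4\mapsto g_5$ and $g_2\mapsto g_3\mapsto g_6-g_5$. With $h:=g_2+g_4$, we get
\[
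M_1=\ang{g_2},\quad M_2=\ang{g_2,g_4},\quad M_3=\ang{g_2,g_4,g_6},\quad M_4=\ang{g_1,h},\quad M_5=\ang{g_1}.
\]
The maps $\nu_2,\nu_3$ are the coordinate projections, and $\nu_5$ is the inclusion. The map $\mu_4$ sends $g_2,g_4,g_6$ to $g_1+h,\,-g_1,\,-g_1-h$. The map $\nu_*$ sends them to $-u,\,u,\,u+u'$. All other arrows are zero.
\end{Ex}

The terms $\pi_{\prec r}$ and $\pi_{\succ r}$ in \eqref{eq_psiphi} make each basis vector of $E_a$ into a string through $V_a,V_{a+1},\ldots$, oriented by the type $\bbA$ rule. The terms involving $x_r$ link these $pd$ strings. This may be compared with the two linked rows in Asai's pictures in type $\bbD$.

\subsection{From cores to modules}

\begin{Prop}\label{Prop_module}
For any core, \eqref{eq_spaces} and \eqref{eq_arrows} define a $\theta$-semistable $\Pi$-module $M$ with dimension vector $\beta$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem_factor}, the maps $\phi_r,\psi_r$ intertwine $x_{r-1}$ and $x_r$. Hence $\rho_rx_r^j\iota_r=\rho x^{j+n-r}\iota$. For $r\ge c$ and $k:=r-c$, Definition \ref{Def_core}(i) gives
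\begin{equation}\label{eq_moment}
\rho_rx_r^j\iota_r=\delta_{j,k-1}\,\mathrm{id}_Z\qquad(0\le j\le k).
\end{equation}
So the block matrix $(\rho_rx_r^{i+j}\iota_r)_{0\le i,j<k}$ is antitriangular, with identities on the antidiagonal. It follows that
\begin{equation}\label{eq_decomp}
V_r=M_r\oplus\bigoplus_{0\le j<k}x_r^j\iota_rZ,
\end{equation}
where each of the last $k$ summands has dimension $d$. Thus $M_n=0$, and $M$ has dimension vector $\beta$.

We check that the arrows preserve the spaces \eqref{eq_spaces}. For $\nu_r$, this follows from $\rho_{r-1}x_{r-1}^j\psi_r=\rho_rx_r^{j+1}$. For $r\ge c$, $\xi\in M_r$ and $0\le j\le k$, equation \eqref{eq_moment} gives
\[
\rho_{r+1}x_{r+1}^j\mu_{r+1}\xi=\rho_rx_r^j\xi-\delta_{j,k}\,\rho_rx_r^k\xi=0.
\]
So $\mu_{r+1}\xi\in M_{r+1}$.

Next we check \eqref{eq_rel}. For $r<c$, both $\mu_r\nu_r$ and $\nu_{r+1}\mu_{r+1}$ equal $x_r$. For $r>c$, both equal $x_r-\iota_r\rho_rx_r^k$. For $r=c$, they equal $x_c$ and $x_c-\iota_c\rho_c$. Finally, $\rho_c\iota_c=0$ by \eqref{eq_moment}.

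Let $M'$ be a submodule, and put
\[
Y:=M'_*,\qquad N_r:=M'_r\oplus\bigoplus_{0\le j<r-c}x_r^j\iota_rY\subset V_r\qquad(0\le r\le n).
\]
We claim that Lemma \ref{Lem_weight} applies to these subspaces. This is clear for the maps $\phi_r,\psi_r$ with $r\le c$. For $r\ge c$ and $\xi\in M'_r$, we have
\[
\phi_{r+1}\xi=\mu_{r+1}\xi+\iota_{r+1}\nu_*\nu_{c+1}\cdots\nu_r\xi\in N_{r+1}.
\]
Also $\phi_{r+1}x_r^j\iota_r=x_{r+1}^{j+1}\iota_{r+1}$. Hence $\phi_{r+1}N_r\subset N_{r+1}$. In the other direction, $\psi_rx_r^j\iota_r=x_{r-1}^j\iota_{r-1}$, so only the summand with $j=r-1-c$ needs attention. It maps to $\phi_{r-1}\cdots\phi_{c+1}\mu_*Y$, which lies in $N_{r-1}$ by what we just proved. The claim follows.

In particular, $N_n=\bigoplus_{j<p}x^jY$ is invariant under $x=\phi_n\psi_n$. The $r$th coordinate of the dimension vector of $M'$ is $\dim N_r-\dim N_{r-1}$. Lemma \ref{Lem_weight} and Definition \ref{Def_core}(ii) now give $\theta(M')\le\wt N_n\le0$.
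\end{proof}

\subsection{Degrees one and two}

\begin{Prop}\label{Prop_small}
The data given for $d=1,2$ are cores.
\end{Prop}

\begin{proof}
Condition (ii) always holds for $Y=0$ and $Y=Z$, since $\wt V=\theta(\beta)=0$. This settles $d=1$.

Let $d=2$. Complementary triples have opposite nonzero values $[ijk]$. If rows I--III do not apply, then $[234],[126],[145]<0$. If rows IV and V do not apply either, then $[235],[136]<0$. So some row applies. In each row, the $g_i$ form a basis and $xg_i\in\ang{g_{i+1},\ldots,g_6}$. Condition (i) is clear.

It remains to treat $Y=Kz$. The weight in question is $[ijk]$, where $i<j<k$ are the leading indices of $z,xz,x^2z$ in the basis $g_1,\ldots,g_6$. In rows I and II, invariance forces $Y=Ku'$, and the triples are $156$ and $345$. In the other rows they are as follows.
\[
\begin{array}{c|cccc}
 &Ku&Ku'&K(u+u')&\text{other lines}\\\hline
\mathrm{III}&123&236&123&123\\
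\mathrm{IV}&146&234&134&134\\
\mathrm{V}&126&245&125&125\\
\mathrm{VI}&145&235&136&135
\end{array}
\]
The values $[123],[125],[134]$ are at most $[135]$, which is negative because $[135]<[246]=-[135]$. All other entries are negative by the condition of their row.
\end{proof}

\subsection{Degree three}
Consider step $j$ of \eqref{eq_table}, for any real numbers with $|y_0|<\cdots<|y_{2j}|$. Define an endomorphism $X$ of $U$ by
\[
Xu:=\bar u,\qquad X\bar u:=Tu+\lambda(u)f,\qquad Xf:=v\qquad(u\in Z).
\]
In the next lemma, $b_i$ has the weight $y_i$, and we write $\wt_y$ for the weight of a subspace.

\begin{Lem}\label{Lem_U}
The $b_i$ form a basis of $U$, and $X$ is raising. Let $Y\subset Z$ be a $T$-invariant subspace.
\begin{itemize}
\item[(1)] If $\lambda(Y)=0$, then $\wt_y(Y\oplus\bar Y)\le0$.
\item[(2)] If $v\in Y$, then $\wt_y(Y\oplus\bar Y\oplus Kf)\le y_0+\cdots+y_{2j}$.
\end{itemize}
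\end{Lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. In each row of \eqref{eq_table}, $J$ is injective and $U=JU'\oplus Kb_{2j-1}\oplus Kb_{2j}$. Substitution gives
\[
\begin{array}{c|ccc}
 &Xb_{2j-1}&Xb_{2j}&\text{the image of $XJ-JX'$ lies in}\\\hline
(+,+)&b_{2j}&0&Kb_{2j-1}\\
(+,-)&0&Jv'&Kb_{2j-1}\\
(-,+)&Jf'&0&Kb_{2j}\\
(-,-)&Jf'&b_{2j-1}&0
\end{array}
\]
The two new weights have the largest absolute values, so $X$ is raising.

(1) Put $N:=Y\oplus\bar Y$, $Y':=Y\cap Z'\cap\Ker\lambda'$ and $k:=\dim Y/Y'$. On $Y'$ we have $T=T'$. In the row $(+,+)$, the conditions $\lambda(Y)=0$ and $TY\subset Y$ force $Y\subset Z'$ and $\lambda'(Y)=0$, so $Y'=Y$. In the other rows, $\lambda'$ vanishes on $TY$. Thus $T'Y'\subset Y'$ in all cases.

The map $J$ is the identity on $Y'\oplus\bar Y'$. By induction, the leading indices of this subspace have total weight at most $0$. The space $N$ has $2k$ further leading indices, and it suffices to show that their total weight is at most $0$. We may assume that $k>0$.

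In the rows $(+,-)$ and $(-,+)$, we have $\lambda'(Y)=0$. So $k=1$, and $Y$ contains $z+u$ for some $u\in Z'$.
\begin{itemize}
\item In the row $(+,-)$, the vector $z+u=J(f'+u)-b_{2j}$ has leading index $2j$. Its weight is negative and has the largest absolute value.
\item In the row $(-,+)$, the vector $z+u=b_{2j-1}+Ju$ has leading index $2j-1$, of negative weight. The index $2j$ has the greatest weight and $b_{2j}\notin N$, so $2j$ is not a leading index of $N$. Hence the other new weight is less than $|y_{2j-1}|$.
\end{itemize}
In the row $(-,-)$, we have $k\le2$.
\begin{itemize}
\item Suppose that $\lambda'(u)\ne0$ for some $u\in Y$. Then $u$ has leading index $2j$ and $\bar u$ has leading index $2j-1$. These two negative weights outweigh the at most two other new ones.
\item Suppose that $\lambda'(Y)=0$. Then $k=1$, and $Y$ contains a vector $z+u=b_{2j-1}+Ju$ with $u\in Z'$. Its leading index is $2j-1$, and every weight is less than $|y_{2j-1}|$.
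\end{itemize}
This proves (1).

(2) Mark the data constructed from $-y_0,\ldots,-y_{2j}$ by $\vee$. Identify $Z^\vee$ with the dual of $Z$, so that the $z_i^\vee$ form the basis dual to the $z_i$. Changing signs exchanges rows $1,4$ and rows $2,3$ of \eqref{eq_table}. By induction, $T^\vee$ is the transpose of $T$, $v^\vee=\lambda$, and $\lambda^\vee$ is evaluation at $v$. Pair $U$ with $U^\vee$ by
\[
(u_0+\bar u_1+kf,\ \xi_0+\bar\xi_1+k'f^\vee)\mapsto\xi_1(u_0)+\xi_0(u_1)+kk'.
\]
Substitution in \eqref{eq_table} shows three things. The maps $J,J^\vee$ preserve the pairing. The image of each is orthogonal to the two new basis vectors on the other side. The two pairs of new basis vectors are dual to each other. Thus $(b_i)$ and $(b_i^\vee)$ are dual bases.

Consequently, for any subspace $N$, the leading indices of $N^\perp$ are complementary to those of $N$. Hence $\wt_{-y}N^\perp=\wt_yN-\sum y_i$. For $N=Y\oplus\bar Y\oplus Kf$, we have $N^\perp=Y^\perp\oplus\overline{Y^\perp}$. The space $Y^\perp$ is $T^\vee$-invariant and is annihilated by $\lambda^\vee$. Now apply (1) to $U^\vee$.
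\end{proof}

\begin{Prop}\label{Prop_three}
The data given for $d=3$ form a core.
\end{Prop}

\begin{proof}
Condition (i) is clear, and the definitions give $\phi\psi=x$ and $\psi\phi=X$. The weights $y_i$ and $\theta_{a_i}$ differ by a constant, so they give the same order. From $\theta(\beta)=0$ we get
\begin{equation}\label{eq_sum}
y_0+\cdots+y_6=\tfrac32\theta_o.
\end{equation}
Note that $a_i\succ o$ means $y_i>\frac32\theta_o$. Put $U^+:=U_{>\theta_o}$.

We first show that $\phi$ is injective on $U^+$. Otherwise $v=0$ and $f\in U^+$. Then $\wt_y(Kf)>\frac32\theta_o$, contrary to Lemma \ref{Lem_U}(2) for $Y=0$.

Next we show that $\psi V+U^+=U$. If $\lambda\ne0$, then $\psi$ is surjective. If $\lambda=0$, then $\psi V=Z\oplus\bar Z$ has all leading indices but one, say $i$. Lemma \ref{Lem_U}(1) and \eqref{eq_sum} give $y_i\ge\frac32\theta_o$. Since $a_i\ne o$, we get $b_i\in U^+$, and the assertion follows.

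The subspaces \eqref{eq_flag} are nested because $\psi\phi U^+=XU^+\subset U^+$. By the two assertions above, $\dim E_a=1$ for $a\ne o$, and so $\dim E_o=2$. The operator $x$ sends each $F_a$ into the next member of the flag. For $a\prec o$ this follows from $\psi x=X\psi$, for $a=o$ from $x=\phi\psi$, and for $a\succ o$ from $x\phi=\phi X$.

It remains to prove (ii). Let $N=Y\oplus xY\oplus x^2Y$ be $x$-invariant, and put
\[
N':=\psi N+(\phi^{-1}N\cap U^+).
\]
Then
\[
Y\oplus\bar Y\subset\psi N\subset N'\subset\phi^{-1}N\subset Y\oplus\bar Y\oplus Kf,
\]
and $XN'=\psi\phi N'\subset N'$. For $a\preceq o$, the spaces $\psi N$ and $N'$ have the same image in $U/U_{\ge\theta_a}$, and this image is isomorphic to $N/(N\cap F_a)$. For $a\succ o$, the map $\phi$ identifies $N'\cap U_{\ge\theta_a}$ with $N\cap F_a$. Therefore $m_a(N)=m_a(N')$ for all $a\ne o$, and
\[
\wt N=\wt N'+\theta_o(3\dim Y-\dim N')=\wt_yN'+\tfrac32\theta_o(2\dim Y-\dim N').
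\]
If $N'=Y\oplus\bar Y$, its $X$-invariance gives $TY\subset Y$ and $\lambda(Y)=0$. Then $\wt N\le0$ by Lemma \ref{Lem_U}(1). Otherwise $N'=Y\oplus\bar Y\oplus Kf$, and invariance gives $TY\subset Y$ and $v\in Y$. Then $\wt N\le0$ by Lemma \ref{Lem_U}(2) and \eqref{eq_sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_brick}]
By Proposition \ref{Prop_stable} and (F2), it suffices to show that $M(w,l)$ is a $\theta$-semistable module with dimension vector $\beta$. For $d\ge1$, this follows from Lemma \ref{Lem_roots} and Propositions \ref{Prop_module}, \ref{Prop_small} and \ref{Prop_three}.

Let $\beta=\varepsilon_a-\varepsilon_b$. Then $\theta_a=\theta_b$, and no other $\theta_r$ takes this value. All $2$-cycles act as zero on $M(w,l)$, so \eqref{eq_rel} holds. A connected component of the support of a submodule is an interval $\{i,\ldots,j-1\}$. The directions of the arrows at its ends give $\theta_i\le\theta_a\le\theta_j$. So it contributes $\theta_i-\theta_j\le0$.
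\end{proof}

\begin{Rem}
The construction can be carried out once over $\mathbb Z$. Indeed, the tables have integer entries, and the assertions about bases, injectivity and surjectivity were proved over every field. So the flag \eqref{eq_flag} splits over $\mathbb Z$, and \eqref{eq_decomp} holds over $\mathbb Z$. The resulting integer matrices define $L(w,l)$ over every field.
\end{Rem}

\section{Description of semibricks}\label{Sec_semibrick}

Recall that $S(w)$ is the unique semibrick generating the torsion-free class $\calF(w)$.

\begin{Thm}\label{Thm_sbrick}
Let $\Delta$ be of type $\bbA$, $\bbD$ or $\bbE$, and let $w\in W$. Then
\[
S(w)\cong\bigoplus_{l\in\des(w)}M(w,l).
\]
Moreover, the canonical join representation of $w$ is $\bigvee_{l\in\des(w)}w_l$, where $w_l$ is the unique join-irreducible element with $S(w_l)\cong M(w,l)$.
\end{Thm}

\begin{proof}
By \cite[Proposition 2.2]{IRRT}, the canonical joinands of $w$ are the join-irreducible labels $w_l$ of the covers $ws_l<w$. By \cite[Theorems 1.3 and 4.1]{IRRT}, the brick $S(w_l)$ is the layer $L(w,l)$. By \cite[Corollary 2.3]{Asai}, the semibrick $S(w)$ is the direct sum of the bricks of the canonical joinands. Now apply Theorem \ref{Thm_brick}.
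\end{proof}

\appendix
\section{Example: A brick for the highest root of $\bbE_8$}\label{App}

The highest root of $\bbE_8$ has the coordinates $(2,1,1,1,1,1,1,1)$, so $o=1$. Let $\theta$ be a generic form vanishing on this root and close to
\[
(\theta_1,\ldots,\theta_8)=(4,-7,2,-1,5,-8,1,0).
\]
Then $6\prec2\prec4\prec8\prec7\prec3\prec1\prec5$, and $(y_0,\ldots,y_6)$ is close to $(1,2,3,4,-5,-6,7)$. The rows used in \eqref{eq_table} are $(+,+)$, $(+,-)$ and $(-,+)$. They give $T=z_2z_1^*$, $v=0$, $\lambda=z_1^*$ and
\[
(b_0,\ldots,b_6)=(z_1,\ \bar z_1,\ z_2+\bar z_3,\ \bar z_2,\ \bar z_3,\ z_3,\ f-\bar z_3).
\]
Thus $x^3z_1=xz_2$ and $x^3z_2=x^3z_3=0$. We split the flag by $E_1=\ang{e_1,e_1'}$ and $E_r=Ke_r$ for $r\ge2$, where
\begin{gather*}
e_1=x^2z_2,\quad e_1'=x^2z_1-z_2-xz_3,\quad e_2=xz_3,\quad e_3=xz_2,\\
e_4=z_1,\quad e_5=x^2z_3,\quad e_6=z_3,\quad e_7=z_2+xz_3,\quad e_8=xz_1.
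\end{gather*}
With $h:=e_7-e_6$, the spaces of the brick are
\[
M_r=\ang{e_1',e_1,\ldots,e_r}\ \ (r\le5),\quad M_6=\ang{e_2,e_3,e_4,e_6},\quad M_7=\ang{e_2,h},\quad M_*=\ang{z_1,z_2,z_3}.
\]
The arrows are listed below. Basis vectors that are not mentioned are sent to zero.
\[
\begin{array}{c|l|l}
r&\mu_r&\nu_r\\\hline
2&\text{fixes }e_1,e_1'&0\\
3&\text{fixes }e_1,e_1'&\text{fixes }e_2;\ e_3\mapsto e_1\\
4&\text{fixes }e_1,e_1',e_3&\text{fixes }e_2;\ e_3\mapsto e_1,\ e_4\mapsto e_3\\
5&e_1'\mapsto-e_5,\ e_3\mapsto e_1,\ e_4\mapsto e_3+e_5&\text{fixes }e_1,e_1',e_2,e_3,e_4\\
6&\text{fixes }e_2,e_3,e_4;&e_3\mapsto e_1,\ e_4\mapsto e_3+e_5,\ e_6\mapsto e_2\\
 &e_1\mapsto e_2,\ e_1'\mapsto-e_4,\ e_5\mapsto-e_6&\\
7&e_3\mapsto e_2,\ e_4\mapsto h,\ e_6\mapsto e_2&\text{fixes }e_2;\ h\mapsto e_3-e_6\\
{*}&z_1\mapsto e_3,\ z_3\mapsto e_2&e_1'\mapsto z_1,\ e_1\mapsto z_2,\ e_5\mapsto z_3
\end{array}
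\]

\end{document}
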